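\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf QUANTUM DEFECTS AND LEVEL ORDERING IN THE SPINLESS RELATIVISTIC
COULOMB PROBLEM}\\[1cm]
Claude. Autonomous unpublished manuscript\\[1.5cm]
{\bf Abstract}
\end{center}

We enclose the energy levels of the semi-relativistic Coulomb problem between
closed-form bounds, for all quantum numbers and all couplings up to and
including the critical one. The upper bounds lie strictly below the
variational bound of Lucha and Sch\"oberl and its extension to excited states.
Together with the lower bounds they fix the fine structure, uniformly in the
excitation, and the order of all levels. We also prove that the S-wave quantum
defect never decreases with the excitation, so that any upper bound on the
ground state yields one on every S level. At the critical coupling the
ground-state energy is, to six decimals, $0.484256$ times the total rest mass.
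\end{titlepage}

In Ref.~\cite{durand}, B. and L. Durand proposed an exact solution for the
bound states of two spinless particles of mass $m$ governed by the
semi-relativistic Coulomb Hamiltonian
\begin{equation}
H=2\sqrt{\vec p\,{}^2+m^2}-\frac{\kappa}{r}\ ,\qquad r=|\vec x|\ .
\label{ham}
\end{equation}
In terms of $\alpha=\kappa/2$, their levels for orbital angular momentum
$\ell=0$ are
\begin{equation}
E_n^{\rm D}=\frac{2m}{\sqrt{1+\alpha^2/n^2}}\ ,\qquad n=1,2,\dots\ .
\label{dur}
\end{equation}
The operator (\ref{ham}) is bounded from below precisely for $\alpha\le2/\pi$
\cite{herbst}. We assume $0<\alpha\le2/\pi$ throughout, take the Friedrichs
extension, and denote the successive levels of angular momentum $\ell$ by
$E_{n\ell}$, $n=\ell+1,\ell+2,\dots$ Formula (\ref{dur}) disagrees with
numerical work \cite{hs}, and Lucha and Sch\"oberl refuted it analytically by
the bound
\begin{equation}
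E_{n\ell}\le2m\sqrt{1-\alpha^2/n^2}\ ,
\label{ls}
\end{equation}
proved first for the ground state \cite{ls94} and later for all levels
\cite{ls96a}.

Most other results concern the ground state. Herbst's lower bound
\cite{herbst} was improved, for $\alpha<1/2$, by Martin and Roy \cite{mr} to
the lowest Klein--Gordon energy; see also Ref.~\cite{hl}. Raynal {\em et
al.}~\cite{raynal} computed upper and lower bounds numerically. At
$\alpha=2/\pi$, their lower bound and the upper bound of Ref.~\cite{ls96b}
give
\begin{equation}
0.4825\le E_{10}/2m\le0.4842564\dots\ .
\label{old}
\end{equation}
For excited states there are expansions for small $\alpha$ \cite{lor,bv},
which show that (\ref{ls}) misses the term of order $\alpha^4$. Frank,
Siedentop, and Warzel \cite{fsw} proved $E_{n\ell}/2m\ge1-C\alpha^2/n^2$ with
an unspecified constant $C$. We know of no lower bound on the excited levels
that reproduces their fine structure, and of no proof of their ordering.

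Here we determine how Eq.~(\ref{dur}) has to be corrected. All levels lie
strictly between $0$ and $2m$ \cite{ls96a,raynal}, so we may define quantum
defects $\delta_{n\ell}<n$ by
\begin{equation}
E_{n\ell}=\frac{2m}{\sqrt{1+\alpha^2/(n-\delta_{n\ell})^2}}\ .
\label{defect}
\end{equation}
A lower bound on the defect is an upper bound on the energy, and vice versa.
We shall prove four statements.
\begin{itemize}
\item[(A)] With $\vartheta=\arccos\alpha$, the S-wave defects satisfy
\begin{equation}
d(\alpha)\equiv\frac{4\vartheta-\sin4\vartheta}{4\pi\sin^3\vartheta}
-\frac{\sin\vartheta}{2}
\ \le\ \delta_{10}\le\delta_{20}\le\delta_{30}\le\dots\le1\ ,
\label{A}
\end{equation}
and $d(\alpha)>1-\sqrt{1-\alpha^2}$.
\item[(B)] With $j=\ell+\frac12$, for $\ell\ge1$ and all $n$,
\begin{equation}
j-\sqrt{j^2-\alpha^2+\frac{\alpha^4}{2\ell^3}}\ \le\ \delta_{n\ell}\ \le\
j-\sqrt{j^2-\alpha^2-\frac{\alpha^4}{4j^2}}\ .
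\label{B}
\end{equation}
The right-hand inequality also holds for $\ell=0$ if
$\alpha^2+\alpha^4\le\frac14$.
\item[(C)] These bounds improve (\ref{ls}) strictly for every level, and
\begin{equation}
E_{n0}<E_{n1}<\dots<E_{n,n-1}<E_{n+1,0}\qquad\mbox{for all }n\ .
\label{C}
\end{equation}
In particular, $E_{n\ell}$ has multiplicity exactly $2\ell+1$.
\item[(D)] At $\alpha=2/\pi$,
\begin{equation}
0.4842556<E_{10}/2m<0.4842565\ .
\label{D}
\end{equation}
\end{itemize}

Our method is to count the levels below a given energy. The plan is
\begin{itemize}
\item to map the S-wave problem conformally onto a local problem in a plane
domain, from whose shape we read off (A);
\item to compare $H$ from both sides with operators of Klein--Gordon type,
which gives (B) and then (C); and
\item to use the lower bound on $E_{20}$ contained in (A) in Temple's
inequality, which gives (D).
\end{itemize}

A change of scale turns $H/2m$ into
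$$
h=\omega-\frac{\alpha}{r}\ ,\qquad\omega=\sqrt{p^2+1}\ ,
$$
and from now on energies are measured in units of $2m$. We work with real
reduced radial functions in $L^2(0,\infty)$. A tilde denotes the unitary sine
transform. For $0<E<1$ put
$$
\mu=\sqrt{1-E^2}\ ,\qquad\nu=\nu(E)=\frac{\alpha E}{\mu}\ .
$$
The function $\nu$ is increasing, and $\nu(E_{n\ell})=n-\delta_{n\ell}$. The
{\em index} of a quadratic form is the largest dimension of a subspace on
which it is negative definite. By the min--max principle \cite{rs}, the number
$N_\ell(E)$ of levels $E_{n\ell}<E$ is the index of $h-E$ in the sector
$\ell$.

\bigskip
We begin with the geometric form of the S-wave problem. The operator
$K=r^{-1/2}(\omega-E)^{-1/2}$ is bounded \cite{herbst}, and $K^\dagger K$ and
$KK^\dagger$ are unitarily equivalent off their kernels. As in the
Birman--Schwinger principle, $N_0(E)$ is therefore also the index of
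\begin{equation}
\langle g|r|g\rangle-\alpha\,\langle g|(\omega-E)^{-1}|g\rangle\ .
\label{bs}
\end{equation}
We represent the first term by harmonic extension (compare Ref.~\cite{cs}),
but in momentum space. Among all functions $U(p,q)$ on the quadrant $p,q>0$
with $U(0,q)=0$ and $U(p,0)=\tilde g(p)$, the Dirichlet integral is minimized
by the harmonic function $\sqrt{2/\pi}\int_0^\infty g(r)\sin(pr)e^{-qr}dr$,
and the minimum is $\langle g|r|g\rangle$. Hence $N_0(E)$ is the index of
\begin{equation}
\iint|\nabla U|^2\,dp\,dq-\alpha\int_0^\infty\frac{U(p,0)^2}{\omega-E}\,dp\ .
\label{quad}
\end{equation}
This form is continuous in the Dirichlet norm, so it suffices to consider
smooth $U$ with compact support in $\{p>0,\ q\ge0\}$.

The weight in (\ref{quad}) is removed by the map
$$
w(\zeta)=x+iy=\int_0^\zeta\frac{dz}{\sqrt{1+z^2}-E}\ ,\qquad\zeta=p+iq\ .
$$
It is one-to-one, because the open quadrant is convex and ${\rm Im}\,w'<0$
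there. To find the image, we follow the boundary. The positive real axis is
mapped onto itself, and the segment $\zeta=iq$, $0<q<\mu$, onto the positive
imaginary axis. At $\zeta=i\mu$ the derivative $w'$ has a pole with residue
$E/(i\mu)$, so that $x$ jumps by
$$
D=\frac{\pi E}{\mu}=\frac{\pi\nu}{\alpha}\ .
$$
For $\mu<q<1$ the image point comes back from $y=\infty$ along the line $x=D$.
For $q=\sqrt{1+E^2\sigma^2}$, $\sigma>0$, the square root in $w'$ equals
$iE\sigma$. Moreover, $y\to\pi/2$ as $\sigma\to\infty$, since
$w'=1/\zeta+O(\zeta^{-2})$. This last piece of the boundary is thus the curve
$x=D+X$, $y=\pi/2+\eta$, with
\begin{equation}
X=\int_0^\sigma\frac{s^2\,ds}{(1+s^2)\sqrt{E^{-2}+s^2}}\ ,\qquad
\eta=\int_\sigma^\infty\frac{s\,ds}{(1+s^2)\sqrt{E^{-2}+s^2}}\ .
\label{curve}
\end{equation}
These equations define a decreasing function $\eta=\eta_E(X)$. The image of
the quadrant consists of an infinitely deep {\em well} and a {\em channel}
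attached to its side:
$$
\Omega_E=\{0<x<D,\ y>0\}\ \cup\
\{x\ge D,\ 0<y<\tfrac{\pi}{2}+\eta_E(x-D)\}\ .
$$
By conformal invariance of the Dirichlet integral, $N_0(E)$ is the index of
\begin{equation}
Q[U]=\iint_{\Omega_E}|\nabla U|^2\,dx\,dy-\alpha\int_0^\infty U(x,0)^2\,dx\ ,
\label{Q}
\end{equation}
where $U$ vanishes on all of the boundary except $y=0$.

At fixed $\sigma$, both integrals in (\ref{curve}) increase with $E$. Since
the curves are decreasing, it follows that the channel widens with the energy:
\begin{equation}
\eta_E(X)\le\eta_{E'}(X)\qquad\mbox{for }0<E<E'\le1\ .
\label{widen}
\end{equation}
Suppose now that $\nu(E')>\nu(E)+1$. The two wells then differ in width by
some $B>\pi/\alpha$. By (\ref{widen}), $\Omega_{E'}$ contains the strip
$0<x<B$, $y>0$ and, disjoint from it, the translate of $\Omega_E$ by $B$. On
the strip, the function $\sin(\pi x/B)\,e^{-\pi y/B}$ has
$Q=(\pi-\alpha B)/2<0$. Therefore $N_0(E')\ge N_0(E)+1$. For $E>E_{n0}$ this
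implies $E_{n+1,0}<E'$. Letting $E\downarrow E_{n0}$ and
$\nu(E')\downarrow\nu(E_{n0})+1$, we obtain
$\nu(E_{n+1,0})\le\nu(E_{n0})+1$, that is,
\begin{equation}
\delta_{n0}\le\delta_{n+1,0}\ .
\label{mono}
\end{equation}

\bigskip
For the right end of (\ref{A}) we show that the channel adds at most one level
to those of the well. Fix $E$ by $\nu(E)=n$, so that $\alpha D=n\pi$. Split
$Q=Q_{\rm well}+Q_{\rm ch}$ at $x=D$, and write $f(y)=U(D,y)$.

In the well we use the expansion familiar from the theory of water waves
\cite{havelock}. The operator $-d^2/dy^2$ on $y>0$ with
$\phi'(0)=-\alpha\phi(0)$ has one eigenfunction,
$\sqrt{2\alpha}\,e^{-\alpha y}$, with eigenvalue $-\alpha^2$. Its continuum
states, with eigenvalue $k^2$, are
$$
\sqrt{\frac2\pi}\ \frac{k\cos ky-\alpha\sin ky}{\sqrt{k^2+\alpha^2}}\ ,
\qquad k>0\ .
$$
If $c_0(x)$ and $c(x,k)$ are the corresponding coefficients of $U(x,\cdot)$,
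then
$$
Q_{\rm well}=\int_0^D(c_0'^{\,2}-\alpha^2c_0^2)\,dx
+\int_0^\infty\!dk\int_0^D\left[(\partial_xc)^2+k^2c^2\right]dx\ .
$$
Impose $n$ linear conditions on $U$: let $c_0(D)=0$, and let $c_0$ be
orthogonal to $\sin(l\pi x/D)$ for $l=1,\dots,n-1$. Since $c_0(0)=0$, the
first term is then nonnegative. Since $c(0,k)=0$, the inner integral in the
second term is at least $k\,c(D,k)^2$.

By (\ref{widen}) and $\eta_1(0)=1$, the function $f$ vanishes for
$y\ge Y_0\equiv1+\pi/2$. So does
$F(y)=\int_y^\infty e^{\alpha(y-y')}f(y')\,dy'$, and $c_0(D)=0$ means
$F(0)=0$. From $f=\alpha F-F'$, partial integration gives
$c(D,k)^2=(k^2+\alpha^2)\tilde F(k)^2$. Put
$M_s=\int_0^\infty k^s\tilde F^2dk$. Wirtinger's inequality on $(0,Y_0)$ reads
$M_2\ge(\pi/Y_0)^2M_0$, and H\"older's inequality $M_2^3\le M_3^2M_0$ then
yields $M_3\ge(\pi/Y_0)M_2$. As $Q_{\rm well}\ge M_3$ and
$\|f\|^2=M_2+\alpha^2M_0$, we get
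\begin{equation}
Q_{\rm well}\ge\frac{\pi/Y_0}{1+(\alpha Y_0/\pi)^2}\,\|f\|^2
\ge0.96\,\|f\|^2\ .
\label{well}
\end{equation}

In the channel we may replace $\alpha$ by $2/\pi$ and, extending $U$ by zero,
$\eta_E$ by $\eta\equiv\eta_1$. For $E=1$, Eq.~(\ref{curve}) gives
$\eta=(1+\sigma^2)^{-1/2}$ and
$$
\eta'(X)=-\frac1\sigma=-\frac{\eta}{\sqrt{1-\eta^2}}\ .
$$
On a cross section of height $Y=\pi/2+\eta$, the form
$\int_0^Y\phi'^{\,2}dy-(2/\pi)\phi(0)^2$ with $\phi(Y)=0$ has the lowest
eigenvalue $-\xi^2$, where $\xi\coth\xi Y=2/\pi$. The inequality
$\sinh^{-2}z\ge z^{-2}-\frac13$ implies $4/\pi^2\ge\frac23\xi^2+Y^{-2}$, and
hence
$$
\frac{\xi^2}{\eta}\le\frac{6}{\pi^2}\,\frac{\pi+\eta}{(\pi/2+\eta)^2}
\le0.78-0.39\,\eta\ .
$$
The second step holds because the middle expression is convex in $\eta$, with
the values $0.774\dots$ at $\eta=0$ and $0.380\dots$ at $\eta=1$. Let
$\lambda=0.85$. Since $0.78^2+0.3325^2<\lambda^2$, the Schwarz inequality
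gives $0.78\sqrt{1-\eta^2}+0.3325\,\eta\le\lambda$. Consequently,
$$
\xi^2+\lambda^2\eta^2\le\eta\,(0.78+0.3325\,\eta)\le-\lambda\eta'\ .
$$
Expanding $\iint(\partial_XU-\lambda\eta U)^2\ge0$ and integrating the cross
term by parts, we conclude that
\begin{equation}
Q_{\rm ch}\ge\iint\left[(\partial_XU)^2-\xi^2U^2\right]dX\,dy
\ge-0.85\,\|f\|^2\ .
\label{chan}
\end{equation}
By (\ref{well}) and (\ref{chan}), our $n$ conditions make $Q$ nonnegative.
Thus $N_0(E)\le n$, which means
\begin{equation}
E_{n+1,0}\ge E_n^{\rm D}\ ,\qquad\mbox{or}\qquad\delta_{n+1,0}\le1\ .
\label{inter}
\end{equation}

\bigskip
For the left end of (\ref{A}) take $E=E_{10}$, so that the form (\ref{bs}) is
nonnegative. We evaluate it for $g=e^{-\mu r}$, using
$$
\langle g|r|g\rangle=\frac1{4\mu^2}\ ,\qquad
\tilde g=\sqrt{\frac2\pi}\,\frac{p}{p^2+\mu^2}\ ,\qquad
\frac1{\omega-E}=\frac{2E}{p^2+\mu^2}+\frac1{\omega+E}\ .
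$$
The result is $1\ge\nu+\alpha\Psi(\mu)$, where, with $p=\mu\tan\varphi$,
\begin{align*}
\Psi(\mu)&=\frac{8\mu^2}{\pi}\int_0^\infty
\frac{p^2\,dp}{(p^2+\mu^2)^2(\omega+E)}\\
&=\frac8\pi\int_0^{\pi/2}
\frac{\sin^2\varphi\,d\varphi}
{\sqrt{\mu^{-2}+\tan^2\varphi}+\sqrt{\mu^{-2}-1}}\ .
\end{align*}
The second expression shows that $\Psi$ is increasing. The bound (\ref{ls})
says that $\mu\ge\alpha$, and so $\delta_{10}=1-\nu\ge\alpha\Psi(\alpha)$.

To compute this number, set $\mu=\alpha=\cos\vartheta$ and $E=\sin\vartheta$
in the first integral, and write $1/(\omega+E)=(\omega-E)/(p^2+\mu^2)$. The
substitution $s=p/\omega$ leads to
$$
\alpha\Psi(\alpha)=\frac{8\mu^3}{\pi}\int_0^1\frac{s^2\,ds}{(\mu^2+E^2s^2)^3}
-\frac E2=d(\alpha)\ .
$$
If instead we use $\omega+E\le(1+E)\,\omega$ and substitute $t=\sin\varphi$,
we find
$$
\frac{d(\alpha)}{1-E}\ge\frac8\pi\int_0^1\frac{t^2\,dt}{\sqrt{1-E^2t^2}}
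\ge\frac8\pi\left(\frac13+\frac{E^2}{10}+\frac{3E^4}{56}\right)>1\ ,
$$
because $E^2=1-\alpha^2>0.59$. Together with (\ref{mono}) and (\ref{inter}),
this proves (A).

\bigskip
We turn to the right-hand inequality in (\ref{B}). Fix $\ell$, let
$E_*=E_{\ell+1,\ell}$ be the lowest level of this sector, and put $V=\alpha/r$
and $R=(h+E)^{-1}$. For any state $\psi$ let $v=(\omega+E)^{-1}\psi$. By
Hardy's inequality, $Vv$ is square integrable, $v$ lies in the domain of $h$,
and $\psi=(h+E)v+Vv$. It follows that
$$
\langle\psi|R|\psi\rangle=\langle v|\omega+E+V|v\rangle
+\langle Vv|R|Vv\rangle\ .
$$
Subtract $2E$ times this from
$\langle\psi|\psi\rangle=\langle v|(\omega+E)^2|v\rangle$. The terms linear in
$\omega$ cancel, and there remains
\begin{equation}
\left\langle\psi\left|\frac{h-E}{h+E}\right|\psi\right\rangle
=\langle v|p^2+\mu^2-2EV|v\rangle-2E\,\langle Vv|R|Vv\rangle\ .
\label{id}
\end{equation}
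The left-hand side has index $N_\ell(E)$, and $R\le(E_*+E)^{-1}$. For any
$\tau\ge2E/(E_*+E)$, therefore, $N_\ell(E)$ is at most the index of
$p^2+\mu^2-2EV-\tau V^2$. If $\tau\alpha^2\le j^2$, this hydrogen-like
operator has the eigenvalues
$$
\mu^2-\frac{\alpha^2E^2}
{\left(k+\frac12+\sqrt{j^2-\tau\alpha^2}\right)^2}\ ,\qquad k=0,1,\dots\ .
$$
For $E>E_{n\ell}$ the eigenvalue with $k=n-\ell-1$ must be negative:
\begin{equation}
\nu(E)>n-j+\sqrt{j^2-\tau\alpha^2}\ .
\label{count}
\end{equation}

We use this twice. First take $n=\ell+1$ and $E\downarrow E_*$, which permits
$\tau\downarrow1$. We recover the Martin--Roy bound in the sector $\ell$,
$$
\nu(E_*)\ge\tfrac12+\sqrt{j^2-\alpha^2}\ge j\ ,
$$
the last step holding because $\alpha^2\le\ell+\frac14$ in all cases covered
by (B). This implies, for every $E<1$,
$$
\frac{2E}{E_*+E}\le\frac{2}{1+E_*}
=1+\frac{\alpha^2}{\nu(E_*)^2}\,\frac{E_*^2}{(1+E_*)^2}
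\le1+\frac{\alpha^2}{4j^2}\ .
$$
We may thus choose $\tau=1+\alpha^2/4j^2$ in (\ref{count}) for all $n$. The
limit $E\downarrow E_{n\ell}$ gives the right-hand inequality in (\ref{B}).

\bigskip
For the left-hand inequality, recall that (\ref{ls}) rests on
$\omega\le(\omega^2+W^2)/2W$ with a constant $W$ \cite{ls96a}. We let $W$
depend on $r$. If $U(r,y)$ decays for $y\to\infty$ and $U(r,0)=u(r)$, then
integration of $-\partial_y\langle U|\omega|U\rangle$ gives
$$
\langle u|\omega|u\rangle\le\int_0^\infty
\left(\|\partial_yU\|^2+\|\omega U\|^2\right)dy\ .
$$
Choose $W=E+\alpha/r$ and $U=\sqrt W\,v(r)\,e^{-yW}$, so that $u=\sqrt W\,v$
and
$$
\partial_rU=\sqrt W\,e^{-yW}\left[v'+vW'\left(\frac1{2W}-y\right)\right].
$$
Under the probability density $2We^{-2yW}$, the variable $y$ has mean $1/2W$
and variance $1/4W^2$. The $y$ integration therefore yields
\begin{equation}
2\langle u|h-E|u\rangle\le\int_0^\infty\left[v'^{\,2}
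+\left(\frac{j^2-\frac14}{r^2}+1-W^2+\frac{W'^{\,2}}{4W^2}\right)v^2\right]dr\ .
\label{loc}
\end{equation}

Now let $\ell\ge1$, $k=n-\ell-1$, and
$\gamma=(j^2-\alpha^2+\alpha^4/2\ell^3)^{1/2}$. From $\alpha^2<0.406$ we have
$\gamma>\ell+0.35$. Fix $E$ by $\nu=k+\frac12+\gamma$, and take
$v=r^{\gamma+1/2}e^{-\mu r}P(2\mu r)$, where $P$ is any polynomial of degree
at most $k$. The functions $v_i$ obtained from the Laguerre polynomials
$P=L_i^{(2\gamma)}$, $i\le k$, span this space. They are orthogonal with the
weight $1/r$ and satisfy
$$
-v_i''+\left(\frac{\gamma^2-\frac14}{r^2}+\mu^2\right)v_i
=\frac{2\mu\,(i+\frac12+\gamma)}{r}\,v_i\ .
$$
Since $\mu(i+\frac12+\gamma)\le\mu\nu=\alpha E$ and $W\ge E$, inequality
(\ref{loc}) implies, on the whole space,
\begin{equation}
2\langle u|h-E|u\rangle\le\frac{\alpha^2}{4E^2}\int_0^\infty\frac{v^2}{r^4}\,dr
-\frac{\alpha^4}{2\ell^3}\int_0^\infty\frac{v^2}{r^2}\,dr\ .
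\label{rest}
\end{equation}

To compare the two integrals, let $a>-1$ and let $z_1<\dots<z_{k+1}$ be the
zeros of $L_{k+1}^{(a)}$. Gaussian quadrature with these nodes is exact up to
degree $2k+1$, whence
$$
\int_0^\infty z^ae^{-z}P^2dz\le\frac1{z_1}\int_0^\infty z^{a+1}e^{-z}P^2dz\ .
$$
The three lowest coefficients of $L_{k+1}^{(a)}$ give the Euler--Rayleigh
estimate
$$
\frac1{z_1^2}\le\sum_i\frac1{z_i^2}=\frac{(k+1)(k+a+2)}{(a+1)^2(a+2)}\ .
$$
We apply this for $a=2\gamma-3$ and $a=2\gamma-2$. In both cases the numerator
is at most $\nu^2$, and so
$$
\int_0^\infty\frac{v^2}{r^4}\,dr\le
\frac{4\alpha^2E^2}{(2\gamma-2)(2\gamma-1)^2}\int_0^\infty\frac{v^2}{r^2}\,dr\ .
$$
The denominator exceeds $0.7\ell\,(1.7\ell)^2>2\ell^3$. Hence (\ref{rest}) is
negative on a space of dimension $k+1$, and $E_{n\ell}\le E$. This is
$\delta_{n\ell}\ge j-\gamma$, and (B) is proved.

\bigskip
Statement (C) now follows by elementary estimates. For $\ell\ge1$ both square
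roots in (\ref{B}) lie between $\ell+0.35$ and $j$. Therefore
\begin{equation}
\frac1{2\ell+1.8}<\frac{1-0.203/\ell^3}{2\ell+1}
<\frac{\delta_{n\ell}}{\alpha^2}
<\frac{1+0.406/(2\ell+1)^2}{2\ell+0.85}<\frac1{2\ell}\ .
\label{simple}
\end{equation}
For $\ell=0$, (A) gives $\delta_{n0}>1-\sqrt{1-\alpha^2}>\alpha^2/2$. Thus
$\delta_{n,\ell+1}<\alpha^2/(2\ell+2)<\delta_{n\ell}$ for all $\ell\ge0$.
Together with $0<\delta_{n\ell}\le1$, this is the ordering (\ref{C}).

The earlier bound (\ref{ls}) amounts to
$\delta_{n\ell}\ge n-\sqrt{n^2-\alpha^2}$. This number is always at most
$1-\sqrt{1-\alpha^2}<d(\alpha)$, and for $n\ge\ell+1\ge2$ it is smaller than
$\alpha^2/(2\ell+1.8)$. Our upper bounds on the energies are hence strictly
lower for every level and every coupling.

\bigskip
It remains to prove (D), so let $\alpha=2/\pi$. We use the orthonormal basis
$u_k=\sqrt2\,e^{-r}L_k(2r)$, whose first four members span the trial space of
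Ref.~\cite{ls96b}. With $p=\cot\chi$, the sine and cosine transforms of $u_k$
are $(2/\sqrt\pi)\sin\chi$ times $\cos(2k+1)\chi$ and $\sin(2k+1)\chi$,
respectively. Integrating the cosine transform from $0$ to $p$ gives the sine
transform of $u_k/r$. The sine transform of $hu_k$ is then
$(2/\sqrt\pi)\,G_k$, with
$$
G_k(\chi)=\cos(2k+1)\chi-1
+\frac2\pi\left(\chi+\sum_{l=1}^k\frac{\sin2l\chi}{l}\right).
$$
As $G_k=O(\chi)$, this is square integrable in $p$.

To see that $u_k$ belongs to the domain of the Friedrichs extension, we must
also check that it lies in the form domain. In the Mellin representation
\cite{herbst,yafaev}, $\langle u|\,|p|\,|u\rangle=
\int t\coth(\pi t/2)\,|\hat u(t)|^2dt$, where $\hat u$ is the Fourier
transform of $u$ with respect to $\ln r$. From $\omega\le|p|+1$ and
$t\coth(\pi t/2)\le2/\pi+\pi t^2/6$ we get
$$
0\le\langle u|h|u\rangle\le\|u\|^2+\frac\pi6\int_0^\infty r\,u'^{\,2}\,dr\ .
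$$
The functions $u_k\min(1,r^\epsilon)$ have finite kinetic energy, and for
$\epsilon\downarrow0$ they converge to $u_k$ in the norm defined by the
right-hand side. This settles the domain question.

Put ${\cal H}_{ik}=(\pi/2)\langle u_i|h|u_k\rangle$ and $s_k=k+\frac12$. For
$i>k$,
\begin{equation}
{\cal H}_{i-1,k}-{\cal H}_{ik}=4\int_0^{\pi/2}G_k\sin2i\chi\,d\chi
=\frac{2s_k^2}{i\,(i^2-s_k^2)}\ .
\label{diff}
\end{equation}
Since ${\cal H}_{ik}\to0$ for $i\to\infty$, summation gives the whole matrix:
$$
{\cal H}_{ik}=\sum_{l>i}\left(\frac1{l+s_k}+\frac1{l-s_k}-\frac2l\right),
\qquad i\ge k\ .
$$
In particular, for $0\le i,k\le3$,
$$
\left(4\ln2-{\cal H}_{ik}\right)=
\begin{pmatrix}
2&8/3&41/15&289/105\\
8/3&16/15&247/105&811/315\\
41/15&247/105&181/315&7241/3465\\
289/105&811/315&7241/3465&10973/45045
\end{pmatrix}.
$$

Take the trial vector
$$
b=(1,\,-0.11484,\,0.00684,\,-0.00121,\,0,\,0,\dots)\ ,\qquad
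\|b\|^2=1.013236\dots\ ,
$$
and its residual $\rho=({\cal H}-0.7606683)\,b$. The above matrix and
Eq.~(\ref{diff}) give, to within $0.01$ in each entry,
$$
10^6\,(\rho_0,\dots,\rho_6)
=(0.39,\ 3.77,\ 3.75,\ 2.03,\ 325.14,\ 380.87,\ 330.91)\ .
$$
For $i\ge4$ we have $\rho_i=\sum_{l>i}T_l$, where
$$
l^3\,T_l=2\sum_{q=0}^\infty\frac{m_q}{l^{2q}}\ ,\qquad
m_q=\sum_{k=0}^3b_k\,s_k^{2q+2}\ .
$$
Here $m_0=0.0195375$ and $m_1=-0.433\dots$ For $q\ge2$ we also have $m_q<0$,
since the term $k=1$ outweighs $k=0$ and the term $k=3$ outweighs $k=2$. So
$l^3T_l$ increases to $2m_0$, and $T_6=\rho_5-\rho_6>0$. It follows that
$0<\rho_i<m_0/(i+\frac12)^2$ for $i\ge7$, and
$$
\sum_{i\ge7}\rho_i^2<\frac{m_0^2}{3\cdot7^3}<3.71\times10^{-7}\ ,\qquad
\sum_{i\le6}\rho_i^2<3.604\times10^{-7}\ .
$$
The mean $\bar\varepsilon$ and the variance $\Delta^2$ of $\cal H$ in the
state $b$ therefore obey
$$
0.76066826<\bar\varepsilon<0.76066830\ ,\qquad
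\Delta^2\le\|\rho\|^2/\|b\|^2<7.22\times10^{-7}\ .
$$

Temple's inequality \cite[Theorem XIII.5]{rs} states that, if the spectrum
other than the lowest eigenvalue lies above some $\varepsilon'>\bar\varepsilon$,
then the lowest eigenvalue is at least
$\bar\varepsilon-\Delta^2/(\varepsilon'-\bar\varepsilon)$. The required
$\varepsilon'$ is supplied by (\ref{inter}), which gives
$(\pi/2)E_{20}\ge(\pi/2)(1+4/\pi^2)^{-1/2}>1.325$. We obtain
$$
0.76066698<\frac\pi2\,E_{10}<0.76066830\ ,
$$
and this implies (D). The upper end of (\ref{D}) is that of
Ref.~\cite{ls96b}. The lower end is new and narrows the range (\ref{old}) by a
factor of almost 2000.

\bigskip
Let us finally compare these results with the earlier ones. For small
coupling, $d(\alpha)=\alpha^2-8\alpha^3/3\pi+O(\alpha^4)$. Our closed-form
bound on the ground state thus reads
$$
\frac{E_{10}}{2m}\le\left(1+\frac{\alpha^2}{(1-d(\alpha))^2}\right)^{-1/2}
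=1-\frac{\alpha^2}2-\frac{5\alpha^4}8+\frac{8\alpha^5}{3\pi}+O(\alpha^6)\ ,
$$
in agreement with the perturbation series \cite{lor,bv} through order
$\alpha^5$. The same series give
$\delta_{20}-\delta_{10}=(\ln2-\frac58)\alpha^4+\dots>0$, as (\ref{mono})
demands. Uniformly in the quantum numbers, (A) and (B) determine
$E_{n\ell}/2m$ up to $O(\alpha^5/n^3)$ for $\ell=0$ and up to
$O(\alpha^6/n^3)$ for $\ell\ge1$.

At strong coupling the closed-form S-wave bounds are less tight. For
$\alpha^2+\alpha^4>\frac14$ our only lower bound on the excited S levels is
(\ref{inter}), and the numerical ground-state values of Ref.~\cite{raynal} are
more accurate than $d(\alpha)$. By (\ref{mono}), however, every such
ground-state upper bound now carries over to all S levels. At $\alpha=2/\pi$,
for instance, (D) yields $\delta_{n0}>0.6476$ for all $n$. This gives
$E_{20}/2m<0.9048$, where (\ref{ls}) gives $0.9480$ and (\ref{dur}) predicts
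$0.9529$.

The domain $\Omega_E$ also shows what formula (\ref{dur}) leaves out. If the
channel is deleted, the form (\ref{Q}) has the zero mode
$\sin(\alpha x)\,e^{-\alpha y}$ exactly when $\nu$ is an integer, and this
condition is Eq.~(\ref{dur}). The channel lowers every S level, though never
below the preceding value of (\ref{dur}). The resulting shift of the quantum
number persists at high excitation, where it tends monotonically to a limit
between $d(\alpha)$ and $1$.

\end{document}
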